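\documentclass[]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\erfc}{\mathop{\rm erfc}}

\begin{document}

\title{Exact results for the CP-asymmetry of the sphaleron rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how two CP-violating dimension-eight operators of the gauge-Higgs model affect Chern-Simons number diffusion. In the symmetric phase we solve the field theory at large $N$, for any coupling and to all orders in the CP-violation. The third cumulant of the Chern-Simons number grows at the rate $3\Gamma\Gamma'$, where $\Gamma$ is the diffusion rate of the CP-even theory and $\Gamma'$ is a derivative of $\Gamma$ with respect to the couplings. The same $\Gamma'$ fixes the difference between the rates for upward and downward drift. In the broken phase the third cumulant is exponentially smaller than was conjectured by Nauta and Arrizabalaga. For weakly damped motion along a path through the sphaleron we find the rates of all multiple transitions in closed form. The resulting stationary baryon number is non-zero only if the damping modes have different temperatures.
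\end{abstract}

The universe contains about $6\times10^{-10}$ baryons per photon and hardly any anti-baryons \cite{planck}. To produce this excess from a symmetric state one needs baryon-number violation, C- and CP-violation, and a departure from equilibrium \cite{sakharov}. The first ingredient is supplied by the electroweak anomaly \cite{hooft},
\be
\partial_\mu j_B^\mu=3q,\qquad
q=\frac{g^2}{32\pi^2}F^a_{\mu\nu}\tilde F^{\mu\nu a},
\ee
which ties the baryon number to the Chern-Simons number, $\dot N_{\rm CS}=\int d^3x\,q$. Transitions that change $N_{\rm CS}$ are frequent in the symmetric phase. In the broken phase they pass over the sphaleron and are suppressed by $\exp(-E_{\rm sph}/T)$ \cite{klinkhamer}. The standard model is short of the other two ingredients: its CP-violation is small and its electroweak transition is a cross-over \cite{kajantie}.

Nauta \cite{nauta} asked whether new CP-violation could make the transitions themselves asymmetric. He added to the SU(2)-Higgs Lagrangian ${\cal L}_0$ the term
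\be
{\cal L}_{CP}=\cO\,q,\qquad
\cO=\frac{3}{M^4}\Big[\delta_1(D_\rho\phi)^\dagger D^\rho\phi-\frac{\delta_2}{4}F^a_{\rho\sigma}F^{\rho\sigma a}\Big].
\label{op}
\ee
From the motion along Manton's path \cite{manton} he estimated that the upward and downward rates differ, and that a baryon number results without a first-order phase transition. Nauta and Arrizabalaga \cite{na} then showed that the net thermal flux over the barrier vanishes, and that the asymmetry has to be sought in the higher cumulants
\be
\big\langle[N_{\rm CS}(t)-N_{\rm CS}(0)]^k\big\rangle_{c}\simeq\kappa_kVt\qquad(t\to\infty),
\ee
with $V$ the volume. For the broken phase they conjectured (eqs.~(46) and (48) of \cite{na}) that
\be
\kappa_3/\kappa_2=c\,\Delta v_{\rm rel},\qquad \Delta v_{\rm rel}\propto T^{1/2}.
\label{conj}
\ee
Here $c$ is of order one, and $\Delta v_{\rm rel}$ is the relative difference between the mean upward and downward speeds on top of the barrier. Two questions were left open in \cite{na,nauta2}: whether there is any linear growth in the symmetric phase, and how $\kappa_3$ is related to the coefficients of the operators. The velocity asymmetry has recently been adopted \cite{tanaka} as the CP-asymmetry for baryogenesis from sphaleron decoupling \cite{decoupling}.

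In this letter we answer both questions for the large-$N$ field theory, with the results (\ref{k3}), (\ref{drift}) and (\ref{k3couplings}). We then show that (\ref{conj}) fails at any fixed damping. Finally we solve the one-coordinate model of \cite{nauta,na} in the Kramers turnover regime. Its solution (\ref{main}) gives the rates of all transitions, and replaces the estimate of \cite{nauta} for the baryon number by (\ref{baryon}). As in \cite{na}, the fermions are left out until the last step.

\medskip

We begin with the symmetric phase. We take the gauge group to be SU($N$) and the Higgs field an $N\times N$ matrix, with potential ${\rm tr}[m^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2]$. The limit $N\to\infty$ is taken first, with $g^2N$, $\lambda N$ and $\delta_iN$ fixed, and (\ref{op}) is treated as a series in $1/M^4$. Two standard properties of the hot CP-even plasma will be assumed. First, correlations of $\cO$ and $q$ decay in time, except for the part that is due to energy conservation. Second, a constant $\theta$-angle has no effect. This is exact for classical fields, and in the deconfined phase it holds up to instanton terms that are exponentially small in $N$ \cite{kpt}.

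The useful feature of (\ref{op}) is that it is a product of two single-trace operators. It can therefore be linearized by auxiliary fields, as is familiar for such products \cite{multitrace}:
\be
e^{i\int\cO q}=\int Dj\,D\theta\;e^{i\int(j\cO+\theta q-\theta j)}.
\label{hs}
\ee
The cumulants are generated by $W[\chi]=\ln\langle\exp\int d^4x\,\chi(t)q\rangle$. In the quantum theory $q$ stands here for the mean of its values on the two branches of the closed time path \cite{levitov}. We insert (\ref{hs}) on both branches, and call the auxiliary fields there $j\mp i\eta/2$ and $\theta\mp i\xi/2$. Then $e^W$ becomes the integral over these four fields of $e^F$, with
\be
F=W_0[\chi+\xi,\eta;j,\theta]-\int d^4x\,(\xi j+\eta\theta).
\label{F}
\ee
The functional $W_0[\chi,\eta;j,\theta]=\ln\langle\exp\int(\chi q+\eta\cO)\rangle$ belongs to the theory ${\cal L}_0+j\cO+\theta q$, in which $j$ and $\theta$ are external sources. By planar counting, $F$ is $N^2$ times a functional of the five fields divided by $N$. So at large $N$, $W$ is the value of $F$ at the saddle point
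\be
j=\frac{\delta W_0}{\delta\chi},\qquad
\theta=\frac{\delta W_0}{\delta\eta},\qquad
\xi=\frac{\delta W_0}{\delta j},\qquad
\eta=\frac{\delta W_0}{\delta\theta}.
\label{saddle}
\ee
For $\chi=0$ unitarity gives $\xi=\eta=0$. In equilibrium $j=\langle q\rangle=0$, and $\theta=\langle\cO\rangle$ is a constant $\theta_0$. The thermal state is thus that of the CP-even theory.

Let now $\chi(t)$ be a smooth pulse whose shape is stretched over a long time $t_0$. The sources vary slowly, so the plasma follows them at constant entropy density $s$. Let $\Gamma(s,j)$ and $\bar\cO(s,j)$ be the diffusion rate $\kappa_2$ and the mean of $\cO$ in the CP-even theory ${\cal L}_0+j\cO$. Since $\theta$ can enter only through its derivatives,
\be
W_0=V\int dt\,\Big[\eta\,\bar\cO(s,j)+\frac12\Gamma(s,j)\chi^2-\frac{\Gamma}{2T}\chi\dot\theta+\ldots\Big].
\label{W0}
\ee
The third term says that $-\dot\theta$ is a chemical potential for $N_{\rm CS}$ \cite{dine}, with the response given by the Einstein relation \cite{khlebnikov}. A $\chi^3$-term is forbidden by CP. Up to cubic order, each omitted term contains a factor $\eta$ or a time-derivative. To first order in $\chi$ and leading order in $1/t_0$, the solution of (\ref{saddle}) is
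\be
j=\Gamma\chi,\qquad
\theta-\theta_0=j\,\partial_j\bar\cO,\qquad
\eta=\frac{\Gamma}{2T}\dot\chi,\qquad
\xi=\eta\,\partial_j\bar\cO.
\label{first}
\ee
Hence $\eta$, $\xi$ and $\dot\theta$ are of order $1/t_0$, and $\int dt\,\eta=0$.

Because $F$ is stationary, the terms of $W$ up to $\chi^3$ follow from inserting (\ref{first}) in (\ref{F}). Each term with a factor $\eta$, $\xi$ or a time-derivative stays bounded as $t_0\to\infty$. Energy conservation does not upset this counting. The fluctuation of the initial energy couples at linear order only to $\int dt\,\eta$, which is zero. The entropy produced by the pulse is bounded and is quadratic in the sources, so at cubic order it can only multiply $\eta$. The terms proportional to $t_0$ all come from $\frac12\Gamma(s,j)\chi^2$, and they are
\be
W=V\int dt\,\Big[\frac12\Gamma\chi^2+\frac12\Gamma\Gamma'\chi^3+O(\chi^4)\Big],\qquad
\Gamma'\equiv\Big(\frac{\partial\Gamma}{\partial j}\Big)_{s}\,\Big|_{j=0}.
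\ee
Comparing with $V\int dt\sum_k\kappa_k\chi^k/k!$ we obtain
\be
\kappa_1=0,\qquad\kappa_2=\Gamma,\qquad\kappa_3=3\,\Gamma\,\Gamma'.
\label{k3}
\ee
No expansion in the gauge coupling was made, and there are no corrections of higher order in $\delta_i$. The result has a simple meaning. In a history where $N_{\rm CS}$ changes at the rate $jV$, the operator (\ref{op}) acts as the CP-even term $j\cO$. This speeds up the diffusion for one sign of $j$ and slows it down for the other.

The same mechanism makes the upward and downward rates differ under a bias. Let an energy $\mu$ be gained for each unit of increase of $N_{\rm CS}$. At $\chi=0$ the equations (\ref{saddle}) say that the drift $j=\langle q\rangle$ is that of the CP-even theory with self-consistent sources,
\be
j=\frac{\Gamma(s,j)}{2T(s,j)}\Big(\mu-\frac{d\bar\cO}{dt}\Big)+O(\mu^3).
\label{selfcons}
\ee
The bias heats the plasma, $T\dot s=\mu j$, so that $d\bar\cO/dt=(\mu j/T)\,\partial_s\bar\cO$. The energy density has the differential $T\,ds-\bar\cO\,dj$, which gives the Maxwell relation $\partial_jT=-\partial_s\bar\cO$. The heating term in (\ref{selfcons}) therefore cancels the $j$-dependence of the temperature, and
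\be
j=\frac{\Gamma\mu}{2T}+\frac{\Gamma\Gamma'\mu^2}{4T^2}+O(\mu^3).
\ee
If we write $j=\Gamma^{\uparrow}\mu/2T$ for $\mu>0$ and $j=\Gamma^{\downarrow}\mu/2T$ for $\mu<0$, then
\be
\Gamma^{\uparrow(\downarrow)}=\Gamma\Big[1+(-)\,\frac{\Gamma'|\mu|}{2T}+O(\mu^2)\Big].
\label{drift}
\ee
The rates do differ, but the difference is proportional to the bias.

This second calculation also provides a check. Saito and Utsumi \cite{saito} showed that microscopic reversibility implies $T^2\partial_\mu^2j=\kappa_3/6$ at $\mu=0$, for the parts that are odd in an applied magnetic field. In our problem the T-odd couplings $\delta_i$ play the role of that field. Both sides equal $\Gamma\Gamma'/2$, which confirms the factor 3 in (\ref{k3}) and the rule that the derivative is taken at fixed entropy.

It remains to evaluate $\Gamma'$. The term $j\cO$ multiplies the Higgs and gauge kinetic terms by $Z_1$ and $Z_2$, where $Z_i=1+3\delta_ij/M^4$. Rescaling the fields leaves $q$ unchanged and sends $m^2\to m^2/Z_1$, $\lambda\to\lambda/Z_1^2$ and $g^2\to g^2/Z_2$. Thus
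\be
\kappa_3=-\frac{9\,\Gamma}{M^4}\Big[\delta_1\Big(m^2\frac{\partial}{\partial m^2}+2\lambda\frac{\partial}{\partial\lambda}\Big)+\delta_2\,g^2\frac{\partial}{\partial g^2}\Big]_s\Gamma .
\label{k3couplings}
\ee
Only the ordinary sphaleron rate and the equation of state are needed. At weak coupling and $T\gg|m|$ one has $\Gamma\propto g^{10}\ln(1/g)\,T^4$ \cite{bodeker}, while $s/T^3$ is independent of the couplings at leading order. To leading logarithmic accuracy,
\be
\kappa_3=-45\,\delta_2\,\Gamma^2/M^4 .
\label{weak}
\ee
The third cumulant therefore does grow linearly in the symmetric phase, although there is no barrier. The derivation applies equally to ${\cal N}=4$ super-Yang-Mills theory, if $\cO$ and $q$ are completed to the operators that change $g^2$ and $\theta$. At strong coupling $\Gamma=(g^2N)^2T^4/256\pi^3$ and $s=\pi^2N^2T^3/2$ \cite{son}, so that $\kappa_3=-18\,\delta_2\Gamma^2/M^4$.

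For $N=2$ the fluctuations about the saddle point are not suppressed, and (\ref{weak}) is not a quantitative prediction for the standard model. Equations (\ref{k3}) and (\ref{drift}) do hold for SU(2), in either phase, if $q$ in (\ref{op}) is replaced by its spatial average. The auxiliary fields are then homogeneous, and $V$ takes over the role of $N^2$.

\medskip

We now turn to the broken phase of the SU(2) model, with the local operator (\ref{op}). As in \cite{na}, the fields are classical and are coupled to a heat bath, and the Hamiltonian $H(x,p)$ is made convex in the momenta by CP-even terms of higher order. We keep an arbitrary finite number of physical coordinates $x$ in a finite volume, with
\be
\dot x=\partial_pH,\qquad
\dot p=-\partial_xH-\gamma\dot x+\zeta,\qquad
\langle\zeta_i(t)\zeta_k(t')\rangle=2\gamma T\delta_{ik}\delta(t-t').
\label{langevin}
\ee
Since (\ref{op}) vanishes for static fields, it does not change the energy landscape. We adopt the usual picture of this landscape: the only static solutions with energy up to $E_{\rm sph}$ are vacua and sphalerons, and each sphaleron joins two neighbouring vacua.

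For $T\ll E_{\rm sph}$ the history consists of rare events, in which the system leaves one vacuum and next thermalizes in a vacuum $n$ units away. Let $V\Gamma_n$ be the rate of such events. They are independent, up to exponentially small corrections of relative order $V\kappa_2\tau$, with $\tau$ the relaxation time in a vacuum. With $w=e^\chi$ the generating function is therefore
\be
K(w)=\sum_k\kappa_k\frac{\chi^k}{k!}=\sum_n\Gamma_n(w^n-1).
\ee
A partial integration in $p$ shows that the thermal average of $\dot N_{\rm CS}=\partial_xN_{\rm CS}\cdot\partial_pH$ is zero \cite{na}. So $\sum_nn\Gamma_n=0$, and
\be
\kappa_3=\sum_{|n|\ge2}(n^3-n)\,\Gamma_n .
\label{multi}
\ee
Single transitions drop out. Linear growth was argued in \cite{na} on the assumption that the system thermalizes after every transition, but under that assumption the coefficient $c$ in (\ref{conj}) is zero.

Multiple transitions cannot rescue the conjecture. That they carry their own activation energy is known from surface diffusion \cite{jacobsen}, and for (\ref{langevin}) it can be seen as follows. As $T\to0$, $\Gamma_n$ is given to exponential accuracy by $e^{-A_n/T}$. Here $A_n$ is the minimum of the action $A=\int dt\,\zeta^2/4\gamma$ over the histories that make up such an event, which may linger at static solutions for an unlimited time \cite{fw}. With $f=\dot p+\partial_xH$ we have $\zeta=f+\gamma\dot x$ and $\dot H=f\cdot\dot x$, so that
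\be
\frac{\zeta^2}{4\gamma}=\dot H+\frac{(f-\gamma\dot x)^2}{4\gamma}.
\ee
Every event must reach the energy $E_{\rm sph}$, and hence $A\ge E_{\rm sph}$. Equality requires $f=\gamma\dot x$ until that energy is reached and $\zeta=0$ afterwards. Then $\dot H=\gamma\dot x^2$ on the way up and $\dot H=-\gamma\dot x^2$ on the way down. The top of such a history borders on two different components of the region $H<E_{\rm sph}$. It must therefore be a critical point of $H$, that is a sphaleron, and so $n=\pm1$. Thus $A_{\pm1}=E_{\rm sph}$, while $A_{\pm2}$ is strictly larger. Longer jumps must pass two barriers first and cost more still. By (\ref{multi}), for any fixed $\gamma>0$ there is an energy $E_*>0$ such that
\be
|\kappa_3|/\kappa_2\le e^{-E_*/T}
\label{bound}
\ee
at sufficiently small $T/E_{\rm sph}$. This contradicts the power law (\ref{conj}).

\medskip

The asymmetry can be appreciable when the energy lost between two barriers is comparable to $T$. We calculate it for the projection on Manton's path. This gives a Lagrangian \cite{nauta,na}
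\be
L=z_1(\Theta)\dot\Theta^2+z_2(\Theta)\dot\Theta^3-U(\Theta)
\ee
of period $\pi$, with $z_2$ linear in $\delta_i$. A shift of $\Theta$ by $\pi$ changes $N_{\rm CS}$ by one. The model describes a single sphaleron volume, so from here on we omit the factor $V$. To allow for a departure from equilibrium, we couple $\Theta$ to several baths, with friction coefficients $\gamma_k(\Theta)$ and temperatures $T_k$. We also include the bias $\mu$.

Let $\dot\Theta_\pm$ be the velocity on the undamped orbit of energy $E_{\rm sph}$ that runs upward ($+$) or downward ($-$). The mean energy lost to bath $k$ between two barriers is
\be
d_k^\pm=\int_0^\pi d\Theta\,\gamma_k|\dot\Theta_\pm|,\qquad
d_\pm=\sum_kd_k^\pm,\qquad
T_\pm=\frac{1}{d_\pm}\sum_kT_kd_k^\pm,
\ee
where we have also defined the total loss and an effective temperature for each direction. The orbit satisfies $z_1\dot\Theta^2+2z_2\dot\Theta^3=E_{\rm sph}-U$. To first order in $z_2$, and with $u^2=(E_{\rm sph}-U)/z_1$, this gives $|\dot\Theta_\pm|=u\mp z_2u^2/z_1$. Hence
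\be
d_k^\pm=d_k\mp e_k,\qquad
d_k=\int_0^\pi d\Theta\,\gamma_ku,\qquad
e_k=\int_0^\pi d\Theta\,\gamma_k\frac{z_2u^2}{z_1}.
\label{de}
\ee

The turnover regime is the limit $T_k/E_{\rm sph}\to0$ with $d_k^\pm/T_k$ and $\mu/T_k$ fixed. In this limit the motion near the barrier energy reduces to a random walk in energy, with one step for each passage through a well. This reduction and its Wiener-Hopf treatment are due to Mel'nikov and Meshkov \cite{melnikov}, and the jump rates are known when the loss is the same in both directions \cite{melnikov,hops}. We need them for unequal losses and unequal temperatures.

We measure the energy $\epsilon$ from the top of the barrier at which the system arrives. In one passage it changes by $X_\pm=\pm\mu+\int dt\,(\zeta\dot\Theta_\pm-\gamma\dot\Theta_\pm^2)$, where $\gamma$ and $\zeta$ are the total friction and noise. This is a Gaussian variable, whose distribution $P_\pm$ has the transform
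\be
g_\pm(\nu)=\langle e^{\nu X_\pm}\rangle=\exp[-d_\pm\nu(1-T_\pm\nu)\pm\mu\nu].
\ee
We take $|\mu|<d_\pm$, so that there is no runaway. At a barrier the system passes if $\epsilon>0$ and turns back otherwise. Let $R_n(\epsilon)$ and $L_n(\epsilon)$ be the stationary fluxes per unit energy that arrive at the right and left barriers of well $n$. With $\vartheta$ the step function, they obey
\be
\begin{aligned}
R_n&=P_+*\big[\vartheta(\epsilon)R_{n-1}+\vartheta(-\epsilon)L_n\big],\\
L_n&=P_-*\big[\vartheta(\epsilon)L_{n+1}+\vartheta(-\epsilon)R_n\big].
\end{aligned}
\label{integral}
\ee
Suppose that only well $0$ is populated. Far below the barrier, $R_0\simeq re^{-\beta\epsilon}$ and $L_0\simeq le^{-\beta\epsilon}$ up to bounded terms, and the other fluxes are bounded. Inserting this in (\ref{integral}) gives $g_+(\beta)g_-(\beta)=1$ and $r/l=g_+(\beta)\equiv e^a$, that is
\be
\beta=\frac{d_++d_-}{d_+T_++d_-T_-},\qquad
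a=\beta\mu+\beta^2\frac{d_+d_-}{d_++d_-}\,(T_+-T_-).
\label{affinity}
\ee

For $|w|=1$ we define
\be
R^>(\nu)=\sum_nw^n\int_0^\infty d\epsilon\,e^{\nu\epsilon}R_n,\qquad
R^<(\nu)=\sum_nw^n\int_{-\infty}^0d\epsilon\,e^{\nu\epsilon}R_n,
\ee
and likewise $L^>$ and $L^<$. Choose $\nu_0\in(0,\beta)$ so small that $g_\pm(\nu_0)<1$. Then $R^>$ and $L^>$ are analytic for ${\rm Re}\,\nu\le\nu_0$. The functions $R^<$ and $L^<$ continue to ${\rm Re}\,\nu\ge\nu_0$, with only a simple pole at $\beta$, of residue $r$ and $l$ respectively. The net flux into well $n$ is $\int_0^\infty d\epsilon\,(R_{n-1}+L_{n+1}-R_n-L_n)$. It equals $\Gamma_n$ for $n\ne0$, and minus the total escape rate for $n=0$. Therefore
\be
K(w)=(w-1)\,\Phi^>(0),\qquad \Phi=R-L/w .
\label{Kphi}
\ee

The pure exponentials solve (\ref{integral}) with reflection at all energies. After subtracting them we may take the transform on the line ${\rm Re}\,\nu=\nu_0$, and we find
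\be
(1-wg_+)R^>=g_+L^<-R^<,\qquad
(1-g_-/w)L^>=g_-R^<-L^<.
\ee
Multiply the first equation by $1-g_-/w$ and the second by $g_+-1/w$, and add. The sum involves only the combination that is needed in (\ref{Kphi}):
\be
(1-wg_+)(1-g_-/w)\,\Phi^>=-(1-g_+g_-)\,\Phi^<.
\label{scalar}
\ee
To factorize it, set $X_0=X_++X_-$ with independent terms, $g_0=g_+g_-$, $w_\pm=w^{\pm1}$ and $w_0=1$. For $\sigma=+,-,0$, let $S_n^\sigma$ be the sum of $n$ independent copies of $X_\sigma$. Expanding the logarithm, as in \cite{spitzer}, gives $1-w_\sigma g_\sigma=G_\sigma^>G_\sigma^<$ with
\be
\ln G_\sigma^{>(<)}(\nu)=-\sum_{n\ge1}\frac{w_\sigma^n}{n}\Big\langle e^{\nu S_n^\sigma}\,\vartheta\big(+(-)S_n^\sigma\big)\Big\rangle .
\ee
The terms are bounded by $g_\sigma(\nu_0)^n/n$ for ${\rm Re}\,\nu\le\nu_0$ in the first case, and for ${\rm Re}\,\nu\ge\nu_0$ in the second. So each factor and its inverse are analytic and bounded in the corresponding half-plane. Equation (\ref{scalar}) becomes
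\be
\frac{G_+^>G_-^>}{G_0^>}\,\Phi^>=-\frac{G_0^<}{G_+^<G_-^<}\,\Phi^<
=\frac{r-l/w}{\beta-\nu}\,\frac{G_0^<(\beta)}{G_+^<(\beta)G_-^<(\beta)} .
\ee
The last step is Liouville's theorem: the first two expressions join into one function that vanishes at infinity and has only the pole at $\beta$. We set $\nu=0$ and use
\be
\ln\big[G_\sigma^>(0)G_\sigma^<(\beta)\big]=-\sum_{n\ge1}\frac{w_\sigma^n}{n}\,p_n^\sigma,\qquad
p_n^\sigma=\big\langle\min\big(1,e^{\beta S_n^\sigma}\big)\big\rangle .
\ee
The result is
\be
K(w)=\frac{l}{\beta}\,(w-1)\big(e^a-w^{-1}\big)\exp\sum_{n\ge1}\frac{w^np_n^++w^{-n}p_n^--p_n^0}{n}.
\label{main}
\ee
The coefficient of $w^n$ is $\Gamma_n$. The population of the well enters only through the overall factor $l$.

In equilibrium, $T_k=T$ and $\mu=0$. Then $a=0$, and $l/\beta$ is the one-way thermal flux $\Gamma_{\rm TST}$ over a barrier. The Gaussian integrals give $p_n^\sigma=\erfc\sqrt{nd_\sigma/4T}$, with $d_0=d_++d_-$. From (\ref{main}) we read off
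\be
\frac{\kappa_3}{\kappa_2}=3\sum_{n\ge1}\Big[\erfc\sqrt{\frac{nd_+}{4T}}-\erfc\sqrt{\frac{nd_-}{4T}}\,\Big]
\simeq\frac{3e}{\sqrt{\pi dT}}\sum_{n\ge1}\sqrt n\,\exp\Big(-\frac{nd}{4T}\Big).
\label{k3turn}
\ee
The second form holds to first order in $z_2$, with $d=\sum_kd_k$ and $e=\sum_ke_k$. For $d\ll T$ the ratio is $6T(1/d_+-1/d_-)$. For $d\gg T$ it is exponentially small, in line with (\ref{bound}), and
\be
\Gamma_{\pm2}\simeq\Gamma_{\rm TST}\erfc\sqrt{d_\pm/4T},\qquad
\Gamma_{+1}-\Gamma_{-1}\simeq-2(\Gamma_{+2}-\Gamma_{-2}).
\ee
So upward and downward transitions do occur at different rates, but the more frequent ones are shorter on average and no drift remains. The parameter that controls the effect is the difference in energy loss, $d_--d_+=2e$. The estimates of \cite{nauta,na,tanaka} use instead the value of $z_2$ at the sphaleron. That value has zero weight in (\ref{de}), because $u$ vanishes there.

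\medskip

Finally we include the baryons. A baryon-number density $\Delta_B$ supplies a bias, which in the normalization of \cite{nauta} is $\mu/T=-1.6\,\Delta_B/n_\gamma$, with $n_\gamma$ the photon density. By (\ref{main}) the drift $\kappa_1$ is a positive multiple of $e^a-1$. The baryon number thus relaxes to the value at which $a=0$, whatever the frequency of multiple transitions. For two baths (\ref{de}) gives
\be
T_+-T_-=2\,\frac{d_1e_2-d_2e_1}{(d_1+d_2)^2}\,(T_1-T_2).
\ee
Inserting this in (\ref{affinity}) we find, to first order in $\delta_i$ and in $T_1-T_2$,
\be
\frac{\Delta_B}{n_\gamma}=0.63\;\frac{d_1e_2-d_2e_1}{d_1+d_2}\;\frac{T_1-T_2}{T^2}.
\label{baryon}
\ee
The operators (\ref{op}) can therefore maintain a baryon number without a phase transition, in the manner of Feynman's ratchet \cite{feynman}. This requires two sets of modes that have different temperatures and that damp different parts of the path, so that $e_1/d_1\ne e_2/d_2$. In kinetic equilibrium, the situation considered in \cite{nauta}, the stationary baryon number is zero.

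We do not claim that (\ref{baryon}) accounts for the observed asymmetry. It was derived for one weakly damped coordinate, whereas the gauge fields in the electroweak plasma are strongly damped. Moreover, the expansion rate at sphaleron freeze-out is only about $10^{-16}\,T$, so the standard thermal history offers very small temperature differences. The value of $\kappa_3$ for the local operator in the symmetric phase at $N=2$ also remains to be determined. A real-time lattice calculation at several $N$ could measure it, and test the approach to (\ref{k3}).

\end{document}
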